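\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\del}{\partial}

\title[Unilluminable polyhedral rooms]{Polyhedral rooms that cannot be illuminated from any point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bounded polyhedral domain in $\bR^6$ with reflecting walls in which every light source leaves some point dark. This gives a negative answer, for polyhedral domains of dimension at least six, to the question of Straus and Klee of whether a room with flat walls must be illuminable from some point. The boundary includes two-sided mirrors and faces of codimension two. The original question, for simple polygons, remains open.

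Using mirrors alone, we construct a triply periodic room in $\bR^3$ that is not illuminable from any point, a bounded room in $\bR^4$ in which an open set of sources fails, and a right-angled planar room with a continuum of dark pairs. All four examples come from a parity constraint on the monodromy of cylinders in two double covers of the square torus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:Intro}

A \emph{(polyhedral) room} is a connected open set $\Omega \subseteq \bR^d$ whose boundary is a locally finite union of convex polytopes. A point of $\del\Omega$ is \emph{regular} if $\del\Omega$ agrees with a hyperplane near it. A \emph{ray} is a nonconstant piecewise affine path $\gamma\colon [0,1] \to \overline{\Omega}$ with endpoints in $\Omega$ that meets $\del\Omega$ finitely many times, always at regular points. At each such time its velocity is reflected in the corresponding hyperplane, and in between its velocity is constant. As usual, then, light that reaches a corner or an edge is absorbed.

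Say that $x$ \emph{illuminates} $y$ if some ray goes from $x$ to $y$. Two distinct points that do not illuminate each other are a \emph{dark pair}. The room is \emph{illuminable from $x$} if $x$ illuminates every other point of $\Omega$.

Klee \cite{Klee} published two questions that are attributed to Straus. Is every polygon illuminable from each of its points? Is every polygon illuminable from at least one of its points? For rooms with curved walls both answers are negative by an example of Penrose-Penrose \cite{Penrose}, and Rauch \cite{Rauch} showed that arbitrarily many sources may be needed.

For flat walls, Tokarsky \cite{Tokarsky} answered the first question by constructing polygons and polyhedra with a dark pair. In these examples the source must be in special position. Leli\`evre-Monteil-Weiss \cite{LMW} showed that a source in a rational polygon leaves only finitely many points dark, and Wolecki \cite{Wolecki} showed that a rational polygon has only finitely many dark pairs; see also Apisa-Wright \cite{AW}. So the second question has a positive answer for rational polygons. To our knowledge, no bounded room with flat walls, in any dimension, was known for which it has a negative answer.

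Our main result provides one.

\begin{thm}\label{T1}
There is a bounded room $\Omega \subseteq \bR^6 - \{0\}$, invariant under $x \mapsto -x$, in which no point $x$ illuminates $-x$. For every $d \geq 6$ there is a bounded room in $\bR^d$ that is not illuminable from any point.
\end{thm}

We stress that $\Omega$ is not the interior of a solid polyhedron. It is an open cube from which we delete finitely many axis-parallel boxes of codimension one, which act as two-sided mirrors, and finitely many of codimension two, which absorb the rays that hit them. These are the analogues of the partitions and posts in the planar rooms of de Winter-Tokarsky \cite{dWT}.

Taking products gives a polyhedral version of Rauch's theorem.

\begin{cor}\label{C:Sources}
For every $k \geq 1$ there is a bounded room in $\bR^{6k}$ in which any $k$ sources leave a common point dark.
\end{cor}

Partitions and posts are not enough to produce a similar example in the plane. Call a planar room \emph{rational} if the linear parts of the reflections in its walls generate a finite group. The methods of \cite{LMW, Wolecki} give the following.

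\begin{prop}\label{P:Plane}
A bounded rational room in $\bR^2$ is illuminable from every point outside a countable union of lines.
\end{prop}

\subsection{Rooms bounded by mirrors alone}

Say that a room is \emph{pure} if regular points are dense in its boundary, i.e. if it has no posts. When boundedness is replaced by periodicity, there is a pure example in ordinary space.

\begin{thm}\label{T:Periodic}
There is a pure room in $\bR^3$, invariant under translation by $2\bZ^3$, in which no point $x$ illuminates any point of $x + (2,2,2) + 4\bZ^3$.
\end{thm}

Dividing by $4\bZ^3$ gives a flat $3$-torus with finitely many flat mirrors that is not illuminable from any point. For bounded pure rooms in Euclidean space we can make most sources fail.

\begin{thm}\label{T:Most}
For every $N \geq 2$ there is a bounded pure room in $\bR^{2N}$ in which the points from which it is illuminable occupy at most a fraction $\left(1+\frac{N}{3}\right)\left(\frac34\right)^N$ of the volume. In particular, Proposition \ref{P:Plane} has no almost everywhere analogue for pure right-angled rooms in $\bR^4$.
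\end{thm}

Finally, the finiteness of the set of dark pairs in a rational polygon does not survive the addition of partitions.

\begin{thm}\label{T:Continuum}
There is a bounded pure room in $\bR^2$, all of whose walls are horizontal or vertical, in which $(s,1)$ and $(-s,-1)$ are a dark pair whenever $0 < |s| < 1$.
\end{thm}

\subsection{Cylinders, double covers, and the proof of Theorem \ref{T1}}

When all walls lie in hyperplanes of the form $x_i \in \bZ$, a ray unfolds to a straight segment $X$. If the ray goes from $x$ to $-x$, then $X_i(1) \equiv \epsilon_i X_i(0)$ mod $2$ for some signs $\epsilon_i$. If $\epsilon_i = -1$, then the $i$th coordinate of the ray is an integer at time $\frac12$. So two minus signs put the midpoint of the ray on a face of codimension two. Midpoint arguments of this kind go back to Tokarsky \cite{Tokarsky}.

The difficulty lies with the plus signs. A segment with only plus signs is a closed geodesic on a torus, and for generic $x$ it misses any given faces of codimension two. It must be excluded by monodromy instead. Leli\`evre-Monteil-Weiss \cite{LMW} gave torus covers on which monodromy produces a two-dimensional family of dark pairs. We need a cover of this kind that comes from a billiard table.

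In Section \ref{S:Parity} we find two double covers of the torus such that no cylinder has nontrivial monodromy in both. In Section \ref{S:Table} we realize them with five slits in a square. In this table, every ray from $x$ to $-x$ is on a wall or an axis at time $\frac12$. In Section \ref{S:Main} we take three copies of the table and apply the pigeonhole principle.

\subsection{An open question}

Our results do not settle Klee's question for simple polygons, where by the results above a counterexample would have to be irrational. We also do not know whether, in some dimension, there is a room that is both bounded and pure and is not illuminable from any point.

\section{Unfolding and products}\label{S:Background}

We record three standard facts about rays. The first is the unfolding construction (see Fox-Kershner \cite{FK}).

\begin{lem}\label{L:Unfold}
Suppose that $\del\Omega$ is contained in the union of the hyperplanes $x_i = k$ with $k \in \bZ$. Let $\gamma$ be a ray and set $X(t) := \gamma(0) + t\gamma'(0)$. Then for each $i$ and $t$ we have $\gamma_i(t) \equiv \pm X_i(t)$ mod $2$.
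\end{lem}
\begin{proof}
This holds until the first reflection. Each reflection replaces one coordinate $s$ by $2k-s$ for some $k \in \bZ$, which preserves the relation.
\end{proof}

Call $X$ the \emph{unfolding} of $\gamma$. Note that $\gamma_i(t)$ is an even (resp. odd) integer if and only if $X_i(t)$ is, and that $\cos 2\pi\gamma_i(t) = \cos 2\pi X_i(t)$.

\begin{lem}\label{L:Open}
The set of pairs $(x,y)$ such that $x$ illuminates $y$ is open in $\Omega \times \Omega$.
\end{lem}
\begin{proof}
Let a ray from $x$ to $y$ undergo the affine reflections $r_1, \dots, r_m$. It straightens to the segment from $x$ to $r_1 \cdots r_m y$, which crosses the unfolded hyperplanes transversally and at distinct times. Move $x$ and $y$ slightly and fold the new segment along the same hyperplanes. The resulting path is close to the old ray. Near each point of reflection $\del\Omega$ is a hyperplane, and away from these points the old ray is a definite distance from $\del\Omega$. So the new path is a ray.
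\end{proof}

\begin{lem}\label{L:Product}
Let $\gamma = (\gamma^1, \dots, \gamma^N)$ be a ray in a product of rooms $\Omega_1 \times \dots \times \Omega_N$. At any time, $\gamma^j(t) \in \del\Omega_j$ for at most one $j$. Each $\gamma^j$ is either constant or a ray in $\Omega_j$.
\end{lem}
\begin{proof}
Let $p = (p^1, \dots, p^N)$ be a regular boundary point with hyperplane $H$, and suppose that $p^j \in \del\Omega_j$. Then $H$ contains all points of $\{p^j\} \times \prod_{\ell \ne j} \Omega_\ell$ near $p$, so $H$ is parallel to every factor except the $j$th. This can hold for only one $j$. Therefore, near $p$, the boundary of the product is $\del\Omega_j \times \prod_{\ell \ne j} \Omega_\ell$. It follows that $p^j$ is regular and that reflection in $H$ acts only on the $j$th factor.
\end{proof}

\section{Parity of cylinders in two double covers}\label{S:Parity}

Fix $a, b \in \{0,1\}$. Let $X = (X_1, X_2)\colon [0,1] \to \bR^2$ be an affine map with $X_1(0) \notin 2\bZ + a$ and $X_2(0) \notin 2\bZ + b$. Define the finite products
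\[
A(X) := \prod_{t \,:\, X_2(t) \in 2\bZ + b} \cos 2\pi X_1(t),
\qquad
B(X) := \prod_{t \,:\, X_1(t) \in 2\bZ + a} \bigl( -\cos 2\pi X_2(t) \bigr),
\]
where an empty product is $1$.

When $X$ closes up on $\bR^2/2\bZ^2$, the signs of $A$ and $B$ are its monodromies in two double covers, each branched over four points. The point of the next proof is that, in any direction where both monodromies could be nontrivial, the branch points of the two covers lie on the same closed geodesics.

\begin{thm}[Parity]\label{T:Parity}
Suppose that $X(1) = \epsilon X(0) + 2n$ for some $\epsilon \in \{\pm 1\}$ and $n = (n_1, n_2) \in \bZ^2$. Then $A(X)$ and $B(X)$ are not both negative.
\end{thm}

We will use a classical identity.

\begin{lem}\label{L:Cosine}
If $q$ is a positive odd integer and $s \in \bR$, then
\[ \prod_{j=0}^{q-1} 2\cos 2\pi\left(s + \frac{j}{q}\right) = 2\cos 2\pi qs. \]
\end{lem}
\begin{proof}
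Set $z = e^{2\pi i s}$ and $\zeta = e^{2\pi i/q}$. Since $q$ is odd, $\prod_j \zeta^j = 1$ and $\zeta^{2j}$ runs over all $q$th roots of unity. So the product is $z^{-q}\prod_j (1 + z^2\zeta^{2j}) = z^{-q}(1+z^{2q})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Parity}]
The hypotheses imply that $t = 0$ and $t=1$ belong to neither index set. There are three cases.

\smallskip
\noindent\textbf{Case 1: $\epsilon = -1$.} Here $X(1-t) = 2n - X(t)$. So the involution $t \mapsto 1-t$ preserves the index set of $A$ and the factor $\cos 2\pi X_1(t)$. Its only fixed point is $t = \frac12$, where this factor is $\cos 2\pi n_1 = 1$. Therefore $A$ is the square of a real number.

\smallskip
In the remaining cases $X(t) = X(0) + 2tn$. The conditions defining the index sets and the factors are then $1$-periodic in $t$, and we regard $t$ as an element of $\bR/\bZ$.

\smallskip
\noindent\textbf{Case 2: $\epsilon = 1$ and $n_1 n_2$ is even.} The fixed point free involution $t \mapsto t + \frac12$ adds $n$ to $X$, so it preserves both $\cos 2\pi X_1(t)$ and $\cos 2\pi X_2(t)$. If $n_2$ is even, it preserves the index set of $A$, and $A$ is a square. If $n_1$ is even, then $B$ is a square for the same reason.

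\smallskip
\noindent\textbf{Case 3: $\epsilon = 1$ and $n_1 n_2$ is odd.} Write $n = (gp, gq)$, where $g > 0$ and $p$ and $q$ are coprime. All three are odd. The number
\[ m := qX_1(t) - pX_2(t) \]
does not depend on $t$.

The index set of $A$ consists of the $|n_2|$ points $t_0 + j/n_2$ of $\bR/\bZ$, for some $t_0$. At these points $X_1 = X_1(t_0) + 2pj/q$. Since $2p$ is invertible mod $q$, the numbers $2pj/q$ mod $1$ run exactly $g$ times through the multiples of $1/q$. By Lemma \ref{L:Cosine}, $A$ is a positive multiple of $\left(\cos 2\pi qX_1(t_0)\right)^g$. Since $X_2(t_0)$ is an integer, this is $(\cos 2\pi m)^g$.

The same computation applies to $B$, with one extra minus sign for each of its $|n_1|$ factors. So $B$ is a positive multiple of $-(\cos 2\pi m)^g$, and $AB \leq 0$.
\end{proof}

\section{The planar table and the proof of Theorem \ref{T:Continuum}}\label{S:Table}

For a positive odd integer $k$, let $T_k$ be the open rectangle $(-1,1) \times (-k,k)$ with the following sets removed:
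\[
\{ x : x_2 \in 2\bZ,\ \cos 2\pi x_1 \geq 0 \}
\qquad \text{and} \qquad
\{ x : x_1 = 0,\ \cos 2\pi x_2 \leq 0 \}.
\]
Call these the \emph{horizontal} and \emph{vertical slits}. Any two adjacent unit squares of the rectangle communicate through their common side, so $T_k$ is connected. It is a pure room, it is invariant under $x \mapsto -x$, and it does not contain the origin. Set $T := T_1$ (see Figure \ref{F:Table}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=2.2]
\draw[dotted] (-1,0)--(1,0) (0,-1)--(0,1);
\draw[very thick] (-1,-1) rectangle (1,1);
\draw[very thick] (-1,0)--(-.75,0) (-.25,0)--(.25,0) (.75,0)--(1,0);
\draw[very thick] (0,.25)--(0,.75) (0,-.25)--(0,-.75);
\fill (.55,.45) circle (.02) node[right] {$x$};
\fill (-.55,-.45) circle (.02) node[below] {$-x$};
\end{tikzpicture}
\caption{The table $T$. The tips of the slits are at distance $\frac14$ or $\frac34$ from the center. The dotted segments form the set $\Gamma$.}
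\label{F:Table}
\end{figure}

\begin{lem}\label{L:Signs}
Let $x \in T_k$ satisfy $x_1 \ne 0$ and $x_2 \notin 2\bZ$. Let $X$ be the unfolding of a ray $\gamma$ from $x$ to $-x$. Then there is no $\epsilon \in \{\pm 1\}$ with $X(1) \in \epsilon x + 2\bZ^2$.
\end{lem}
\begin{proof}
Take $a = b = 0$. By Theorem \ref{T:Parity}, it suffices to show that $A(X)$ and $B(X)$ are negative.

Consider a time when $\gamma_2(t) \in 2\bZ$. Since $x_2 \notin 2\bZ$, the vertical speed of the ray is nonzero. If $\cos 2\pi\gamma_1(t) < 0$, then $\gamma(t) \in T_k$ and the ray crosses the horizontal line. Otherwise $\gamma(t)$ is on a horizontal slit. It is not a tip, since tips are not regular. So $\cos 2\pi\gamma_1(t) > 0$, and the ray is reflected without crossing the line.

By Lemma \ref{L:Unfold}, the factors of $A(X)$ are therefore nonzero, and the negative ones correspond to the times when $\gamma_2$ crosses an even integer. There is an odd number of even integers between $x_2$ and $-x_2$, so $A(X) < 0$.

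Now consider a time when $\gamma_1(t) \in 2\bZ$, i.e. when $\gamma_1(t) = 0$. If $\cos 2\pi\gamma_2(t) > 0$, then $\gamma(t)$ is in $T_k$ or on a horizontal wall. In both cases the horizontal velocity is unchanged and $\gamma_1$ changes sign. Otherwise $\gamma(t)$ is on a vertical slit and is not a tip, so $\cos 2\pi\gamma_2(t) < 0$ and $\gamma_1$ keeps its sign. Since $\gamma_1$ changes sign an odd number of times, $B(X) < 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Continuum}]
The room is $T_3$. Let $x = (s,1)$ with $0 < |s| < 1$, and suppose that $X$ is the unfolding of a ray from $x$ to $-x$. By Lemma \ref{L:Unfold}, $X_1(1) \in \epsilon s + 2\bZ$ for some sign $\epsilon$, and $X_2(1)$ is an odd integer. So $X(1) \in \epsilon x + 2\bZ^2$, contradicting Lemma \ref{L:Signs}.
\end{proof}

Let $\Gamma := \{x \in T : x_1x_2 = 0\}$ be the part of the axes not covered by slits, and let
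\[ S := \{ x \in T - \Gamma : \cos 2\pi x_1 > 0 > \cos 2\pi x_2 \}. \]
The set $S$ is open and has one quarter of the area of $T$.

\begin{prop}[Midpoints]\label{P:Midpoint}
Let $x \in T$ and let $\gamma$ be a ray in $T$ from $x$ to $-x$. Then $\gamma(\frac12) \in \del T \cup \Gamma$. If $x \in S$, then $\gamma(\frac12) \in \del T$.
\end{prop}
\begin{proof}
Let $X$ be the unfolding of $\gamma$. Every point of $[-1,1]^2$ with an integer coordinate belongs to $\del T \cup \Gamma$. So for the first claim it suffices to show that $X(\frac12)$ has an integer coordinate.

If $x_i = 0$ for some $i$, then $X_i(0)$ and $X_i(1)$ are even integers and we are done. So suppose that $x_1 x_2 \ne 0$. By Lemma \ref{L:Unfold}, we may write $X_i(1) = \epsilon_i x_i + 2n_i$ with $\epsilon_i \in \{\pm1\}$ and $n_i \in \bZ$. By Lemma \ref{L:Signs}, $\epsilon_1 \ne \epsilon_2$. Therefore
\[ X(\tfrac12) = (x_1 + n_1,\ n_2) \qquad \text{or} \qquad X(\tfrac12) = (n_1,\ x_2 + n_2), \]
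which proves the first claim.

Now let $x \in S$. In the first case $\gamma_2(\frac12) \in \{0, \pm 1\}$ and $\cos 2\pi\gamma_1(\frac12) = \cos 2\pi x_1 > 0$. So $\gamma(\frac12)$ is on a horizontal slit or on a side of the square. In the second case $\gamma_1(\frac12) \in \{0, \pm 1\}$ and $\cos 2\pi\gamma_2(\frac12) = \cos 2\pi x_2 < 0$. So $\gamma(\frac12)$ is on a vertical slit or on a side of the square.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T:Most}}\label{S:Main}

Write points of $T^N$ as $x = (x^1, \dots, x^N)$. Since $0 \notin T$, we have $x^j \ne -x^j$ for every $j$. So, by Lemma \ref{L:Product}, each component of a ray from $x$ to $-x$ is a ray in $T$ from $x^j$ to $-x^j$.

\begin{proof}[Proof of Theorem \ref{T:Most}]
The room is $T^N$. Suppose that at least two components of $x$ belong to $S$. By Proposition \ref{P:Midpoint}, a ray from $x$ to $-x$ would have two components on $\del T$ at time $\frac12$, which contradicts Lemma \ref{L:Product}. The points with at most one component in $S$ occupy a fraction
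\[ \left(\tfrac34\right)^N + \tfrac{N}{4}\left(\tfrac34\right)^{N-1} = \left(1 + \tfrac{N}{3}\right)\left(\tfrac34\right)^N \]
of the volume. When $N = 2$ this is $\frac{15}{16}$.
\end{proof}

Let $W$ be the set of points of $T^3$ with at least two components in $\Gamma$, and set
\[ \Omega := T^3 - W. \]
The set $W$ is closed in $T^3$, and $\overline{W}$ is a finite union of four-dimensional boxes. So $\Omega$ is open and connected, and $\del\Omega = \del(T^3) \cup \overline{W}$. Thus $\Omega$ is a bounded room in $\bR^6 - \{0\}$ that is invariant under $x \mapsto -x$.

\begin{lem}\label{L:Posts}
Every ray in $\Omega$ is a ray in $T^3$ that is disjoint from $\overline{W}$.
\end{lem}
\begin{proof}
Let $p$ be a regular point of $\del\Omega$ with hyperplane $H$. Near $p$, the set $H - \overline{W}$ is dense in $H$ and contained in the closed set $\del(T^3)$. So $\del\Omega = H = \del(T^3)$ near $p$, and $p$ is a regular point of $\del(T^3)$. Since $W$ is contained in $\del\Omega$ and disjoint from $\del(T^3)$, it has no points near $p$. So $p \notin \overline{W}$.
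\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\gamma$ is a ray in $\Omega$ from $x$ to $-x$. By Lemma \ref{L:Posts} it is a ray in $T^3$. By Proposition \ref{P:Midpoint}, each of the three components of $\gamma(\frac12)$ belongs to $\del T \cup \Gamma$. By Lemma \ref{L:Product}, at most one belongs to $\del T$. So at least two belong to $\Gamma$, and $\gamma(\frac12) \in \overline{W}$. This contradicts Lemma \ref{L:Posts}.

When $d > 6$, take $\Omega \times (0,1)^{d-6}$. By Lemma \ref{L:Product}, a point $(x,u)$ never illuminates $(-x,u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Sources}]
The room is $\Omega^k$. Given sources $p_1, \dots, p_k$, let $y$ be the point whose $j$th component is the negative of the $j$th component of $p_j$. By Lemma \ref{L:Product} and Theorem \ref{T1}, $p_j$ and $y$ are a dark pair for every $j$.
\end{proof}

\section{Proof of Theorem \ref{T:Periodic}}\label{S:Periodic}

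Without outer walls, each coordinate can take part in Theorem \ref{T:Parity} twice, once through its even planes and once through its odd planes. Taking indices mod $3$, let $P$ be the complement in $\bR^3$ of the sets
\[
\{ x : x_{i+1} \in 2\bZ,\ \cos 2\pi x_i \geq 0 \}
\qquad \text{and} \qquad
\{ x : x_i \in 2\bZ + 1,\ \cos 2\pi x_{i+1} \leq 0 \}
\]
for $i = 1, 2, 3$. Each plane on which a coordinate is an integer carries exactly one family of mirrored strips, and these cover half of each unit square in the plane. So $P$ is a pure room, and it is invariant under $2\bZ^3$.

\begin{proof}[Proof of Theorem \ref{T:Periodic}]
Fix $w \in (2,2,2) + 4\bZ^3$ and suppose that $\gamma$ is a ray in $P$ from $x$ to $x+w$. By Lemma \ref{L:Open}, we may suppose that no coordinate of $x$ is an integer. Let $X$ be the unfolding of $\gamma$. By Lemma \ref{L:Unfold}, $X_i(1) \in \epsilon_i x_i + 2\bZ$ for some signs $\epsilon_1, \epsilon_2, \epsilon_3$. Two of these agree, so $\epsilon_i = \epsilon_{i+1}$ for some $i$.

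Let $A$ and $B$ be the products associated to $(X_i, X_{i+1})$ with $a = 1$ and $b = 0$. Consider a time when $\gamma_{i+1}(t) \in 2\bZ$, and let $H$ be the corresponding plane. If $\cos 2\pi\gamma_i(t) < 0$, then $\del P$ does not agree with $H$ near $\gamma(t)$. So the ray is not reflected in $H$, and it crosses $H$. Otherwise $\gamma(t)$ is on a strip in $H$. Since it is regular, $\cos 2\pi\gamma_i(t) > 0$ and the ray is reflected in $H$.

Therefore the factors of $A$ are nonzero, and the negative ones correspond to the times when $\gamma_{i+1}$ crosses an even integer. Since $w_{i+1} \equiv 2$ mod $4$, there is an odd number of these, so $A < 0$. In the same way, the factors of $B$ are nonzero, and the negative ones correspond to the times when $\gamma_i$ crosses an odd integer. Since $w_i \equiv 2$ mod $4$, we have $B < 0$. This contradicts Theorem \ref{T:Parity}.
\end{proof}

\section{Proof of Proposition \ref{P:Plane}}\label{S:Plane}

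This section is independent of the others, and its argument follows \cite{LMW, Wolecki}. We use the theorem of Eskin-Mirzakhani \cite{EM} and Eskin-Mirzakhani-Mohammadi \cite{EMM} that the $\mathrm{GL}^+(2,\bR)$-orbit closure of a translation surface with marked points is a properly immersed submanifold, each local branch of which is cut out by real linear equations in period coordinates. By Wright \cite{Wright}, the coefficients may be taken in the field $K$ of real algebraic numbers.

\begin{proof}[Proof of Proposition \ref{P:Plane}]
Let $R$ be the room, $V$ its finite set of non-regular boundary points, and $G$ the finite group generated by the linear parts of its reflections. The unfolding of $R$ is a connected translation surface $M$ tiled by the copies $gR$ for $g \in G$. Let $\Sigma \subseteq M$ be the set of points lying over $V$. Let $\Lambda \subseteq \bR^2$ be the $K$-span of $G \cdot V$. It is countable and $G$-invariant, and it contains all periods of $(M, \Sigma)$.

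Suppose that $x$ and $y$ are a dark pair and fix $g \in G$. Let $\tilde{x} \in M$ be the copy of $x$ in $R$, and let $\tilde{y}$ be the copy of $y$ in $gR$. No saddle connection of $(M, \Sigma, \tilde{x}, \tilde{y})$ joins $\tilde{x}$ to $\tilde{y}$. This condition is closed and $\mathrm{GL}^+(2,\bR)$-invariant, so it holds on the whole orbit closure $\mathcal{N}$.

Use as coordinates the periods of $(M,\Sigma)$ and of two paths from $\Sigma$ to $\tilde{x}$ and $\tilde{y}$. The last two are congruent to $x$ and $gy$ mod $\Lambda$. If no equation of a branch of $\mathcal{N}$ involved the coordinate of $\tilde{x}$, then we could move $\tilde{x}$ next to $\tilde{y}$ while remaining in $\mathcal{N}$, which is impossible. So $x \equiv \lambda_g \, gy$ mod $\Lambda$ for some $\lambda_g \in K$.

Apply this to the identity and to a reflection $r \in G$. If $\lambda_1 = 0$, then $x \in \Lambda$. Otherwise $(\lambda_1 I - \lambda_r r)x \in \Lambda$, and the matrix $\lambda_1 I - \lambda_r r$ is nonzero because $r$ is not scalar. Since $K$ and $\Lambda$ are countable, these conditions confine $x$ to a countable union of lines.
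\end{proof}

\end{document}
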